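\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\FB}{\mathcal F_\lambda}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Iim}{Im}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The boundary Hartogs theorem in generic coordinates]{The boundary Hartogs theorem in generic coordinates and a characterization of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$, $n\ge 3$, be a bounded domain with connected real analytic boundary which is not a complex affine image of the ball. We prove that, in almost every system of linear coordinates, an integrable function on $\p D$ that extends holomorphically in each variable separately is the boundary value of a holomorphic function in $D$. On the ball this fails in all linear coordinates. We also show that the theorem is false for $n=2$.
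\end{abstract}

\maketitle

\section{Introduction and Main Theorem}

By a theorem of Hartogs \cite{H}, holomorphy in a domain $D\subset\C^n$ can be checked one variable at a time. The boundary Hartogs problem asks whether the same is true of holomorphic extendibility. If a function on $\p D$ extends holomorphically along the complex lines parallel to the coordinate axes, must it extend holomorphically to $D$? For the ball the answer is no, whatever linear coordinates are used. Indeed, in any such coordinates the sphere has an equation $\sum_k\ell_k(z)\bar z_k=1$ with $\ell_k$ linear, and the function
\begin{equation}\label{ballexample}
f=\ell_1(z)\bar z_1=1-\sum_{k\ge2}\ell_k(z)\bar z_k
\end{equation}
extends in each variable. It is nonconstant and invariant under $z\mapsto e^{i\theta}z$, so it has no holomorphic extension to the ball.

The search for families of lines that test holomorphic extension began with the family of all lines, treated by Agranovsky and Val'skii \cite{AV} on the ball and by Stout \cite{S} on general domains. Smaller families of lines and discs were studied, among others, in \cite{A07,BTZ,D}. On the ball finitely many pencils are enough. We refer to Agranovsky \cite{A11}, Baracco \cite{B} and Globevnik \cite{G1,G2}, and to Baracco and Fassina \cite{BF}, who for real analytic functions on the sphere in $\C^2$ supplement the two coordinate directions with the lines through one exterior point.

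Much less is known about the coordinate directions alone. Lawrence \cite{L07} showed that they suffice on the ellipsoids $|z_1|^2+|z_2|^2+2\eps\Rre z_1z_2<1$. In \cite{L18} he extended this to $L^p$ functions and to convex domains in $\C^n$ whose defining function is a power series close to that of certain real ellipsoids. He left open the conjecture that the boundary Hartogs theorem is generically true.

In this paper we prove a sharp form of this conjecture for real analytic boundaries in dimension at least three. The domain is arbitrary and only the coordinates have to be generic. The ball is the one exception.

Let $D$ be a bounded domain with real analytic boundary. We say that $f\in L^1(\p D)$ \emph{extends in the direction} $a\in\C^n\setminus\{0\}$ if, for almost every complex line $\Lambda$ parallel to $a$, the restriction of $f$ to $\Lambda\cap\p D$ is the boundary value of a function in the Hardy space $H^1(\Lambda\cap D)$. A \emph{frame} is a basis $e=(e_1,\dots,e_n)$ of $\C^n$, viewed as a point of $GL_n(\C)$. It is a \emph{testing frame} for $D$ if every $f\in L^1(\p D)$ that extends in the directions $e_1,\dots,e_n$ is the boundary value of a function in $H^1(D)$. An \emph{affine ball} is the image of the unit ball under a complex affine automorphism of $\C^n$.

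\begin{theorem}\label{main}
Let $D\subset\C^n$, $n\ge3$, be a bounded domain with connected real analytic boundary. The following are equivalent:
\begin{enumerate}
\item[(i)] $D$ is not an affine ball;
\item[(ii)] $D$ has a testing frame;
\item[(iii)] all frames outside a closed subset of $GL_n(\C)$ of measure zero are testing frames for $D$.
\end{enumerate}
\end{theorem}

No convexity or pseudoconvexity is assumed. If $f$ is continuous, or in $L^p$, then its extension is continuous on $\overline D$, or in $H^p(D)$. Exceptional frames do occur: on the boundary of $\{\sum|z_j|^{2m_j}<1\}$ the function $|z_1|^2$ extends in each of the standard variables. Fewer than $n$ directions never suffice, as $\bar z_n$ shows. Our second result says that the hypothesis $n\ge3$ is also necessary.

\begin{theorem}\label{two}
Let $\varphi$ be a real polynomial on $\C^2$ that is invariant under $z\mapsto e^{i\theta}z$, and let $K\subset GL_2(\C)$ be compact. For all small $\eps$, no frame in $K$ is a testing frame for the strongly convex domain
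$$D_\eps=\{z\in\C^2:\ |z|<2,\ |z|^2+\eps\varphi(z)<1\}.$$
The counterexamples can be chosen real analytic.
\end{theorem}

For $\varphi=|z_1|^4$ and $\eps>0$, for instance, $D_\eps$ is not an affine ball.

The proof of Theorem \ref{main} takes place near a curve $\Sigma\subset\p D$ along which $n-1$ of the directions are tangent to $\p D$, so that the corresponding slices shrink to points. We show that the analytic wave front set of $f$ at a point of $\Sigma$ is invariant under the rotations of these small slices. Together with the remaining direction, this makes $f$ holomorphic in a wedge that contains points of the complexification of $\Sigma$. At such a point, a power series argument shows that $f$ satisfies one tangential Cauchy--Riemann equation. We then propagate this equation to the whole boundary. Continuation of $f$ into a complexification of the boundary is also the method of \cite{BTZ,B,BF}. Our invariance lemma is in the spirit of the propagation theorems of Hanges and Treves \cite{HT} and Tr\'epreau \cite{Tr}. The resonances we have to avoid are of the kind that arise from pairs of involutions in the work of John \cite{J} and of Moser and Webster \cite{MW}.

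\section{Slices and Wave Front Sets}\label{s2}

In this section we recall some facts on analytic wave front sets and prove the unique continuation result needed for Theorem \ref{main}. Until Section \ref{s5} we assume $n\ge3$.

Let $M=\p D$, and let $\rho$ be a real analytic defining function, negative inside $D$. We write $\rho''$ for its real Hessian and $H_p\subset T_pM$ for the complex tangent space. Given a frame, $z_1,\dots,z_n$ are the associated coordinates, and $\rho_j=\p\rho/\p z_j$, $\rho_{\bar j}=\p\rho/\p\bar z_j$, and so on. The vector fields
$$X_j=i\rho_{\bar j}\frac{\p}{\p z_j}-i\rho_j\frac{\p}{\p\bar z_j},\qquad
\bar L_{jk}=\rho_{\bar k}\frac{\p}{\p\bar z_j}-\rho_{\bar j}\frac{\p}{\p\bar z_k}$$
are tangent to $M$. The field $X_j$ is real and runs along the boundaries of the slices parallel to $e_j$. The fields $\bar L_{jk}$ span $T^{0,1}M$. As a vector of $\C^n$,
\begin{equation}\label{Xj}
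X_j(p)=i\,\overline{\p\rho_p(e_j)}\,e_j .
\end{equation}
For fixed $p$, the map $e_j\mapsto X_j(p)$ is a submersion of $\C^n\setminus H_p$ onto an open half-space of $T_pM$.

We denote by $\WF_p(u)\subset T_p^*M\setminus\{0\}$ the fiber at $p$ of the \emph{analytic} wave front set of a distribution $u$. It is a closed cone, and differential operators with analytic coefficients do not enlarge it. Let $x\in\R^{2n-1}$ be analytic coordinates centered at $p$. We use the following facts from \cite{Ho}.

\begin{itemize}
\item[(W1)] (Theorem 9.6.3.) For $u$ integrable on a small neighborhood $B$ of $0$, set
$$\FB u(\omega)=\int_B e^{-\lambda(\omega-x)^2/2}u(x)\,dx,\qquad \omega\in\C^{2n-1},\ \lambda>0.$$
A covector $\xi\neq0$ lies outside $\WF_p(u)$ if and only if, for some $C,\eps>0$, we have $|\FB u(\omega)|\le Ce^{\lambda(|\xi|^2/2-\eps)}$ for all $\lambda$ and all $\omega$ near $-i\xi$.

\item[(W2)] (Theorem 8.5.6$'$.) Let $\xi\neq0$ be an exterior normal to $\supp u$ at $p\in\supp u$, that is, the differential of a $C^2$ function whose restriction to $\supp u$ has a maximum at $p$. Then $\pm\xi\in\WF_p(u)$.

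\item[(W3)] (Theorems 8.4.15 and 3.1.15.) Let $T\in T_pM\setminus\{0\}$ satisfy $\xi(T)>0$ for all $\xi\in\WF_p(u)$. Then near $p$ the distribution $u$ is the boundary value of a holomorphic function of polynomial growth in a wedge
\begin{equation}\label{wedge}
\{x\in\C^{2n-1}:\ |x|<\delta,\ \Iim x\ne0,\ \angle(\Iim x,T)<\delta\}.
\end{equation}
Such a function is determined by its boundary value. Another choice of analytic coordinates gives the same function on a smaller wedge.
\end{itemize}

\begin{lemma}\label{half}
If $f\in L^1(M)$ extends in the direction $e_j$, then $\xi(X_j)\ge0$ for all $p\in M$ and $\xi\in\WF_p(f)$.
\end{lemma}

\begin{proof}
We may assume $\rho_j(p)\ne0$. Choose analytic coordinates $(t,y)$ on $M$, centered at $p$, such that $y$ parametrizes the lines parallel to $e_j$ and $X_j=\p/\p t$. The function $z_j(t,y)$ extends holomorphically in $t$, and on the real axis its derivative with respect to $\Iim t$ is $-\rho_{\bar j}$. For small $t$ with $\Iim t>0$ it therefore takes values in the slice, at distance comparable to $\Iim t$ from $M$.

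By the Cauchy formula, for almost every $y$ the function $f(\cdot,y)$ is the boundary value of a holomorphic function on a fixed upper half-disc, bounded by $N(y)/\Iim t$. Here $N(y)$ is a constant times the $L^1$ norm of $f$ on the boundary of the slice, so $N$ is integrable by the coarea formula. Integrating twice in $t$ we get $f=\p_t^2g$, where $g(\cdot,y)$ is holomorphic in the half-disc, continuous up to the real axis, and bounded by $CN(y)$.

Let $\xi$ satisfy $\tau:=\xi(X_j)<0$. In the integral $\FB g$ over $\{|t|<r,\ |y|<r\}$, move $t$ to $t+i\beta$ with $\beta=\eps(r^2-t^2)$. At $\omega=-i\xi$ the real part of the exponent becomes
$$\tfrac{\lambda}{2}\big(|\xi|^2+2\tau\beta+\beta^2-t^2-|y|^2\big).$$
For small $\eps$ we have $2\tau\beta+\beta^2-t^2<0$ on all of $[-r,r]$. By (W1), $\xi\notin\WF_p(g)$, and hence $\xi\notin\WF_p(f)$.
\end{proof}

We call a frame \emph{transitive} if no real analytic submanifold of $M$ of codimension one or two, however small, is tangent to all of $X_1,\dots,X_n$.

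\begin{proposition}\label{uc}
Let $f\in L^1(M)$ extend in all the directions of a transitive frame. If $\bar L_{jk}f$ vanishes on a nonempty open subset of $M$, then it vanishes on $M$.
\end{proposition}

\begin{proof}
Let $u=\bar L_{jk}f$. By (W2) and Lemma \ref{half}, every exterior normal to $\supp u$ annihilates $X_1,\dots,X_n$. By Bony's theorem \cite[Theorem 8.5.11]{Ho}, a closed set with this property is invariant under the flows of these fields.

Let $\mathfrak g$ be the Lie algebra generated by $X_1,\dots,X_n$, and let $Z=\{p:\mathfrak g(p)\ne T_pM\}$. This is a real analytic subset of $M$. It is invariant under the flows, because by Nagano's theorem \cite{N} $M$ is partitioned into immersed submanifolds with tangent spaces $\mathfrak g(p)$. If $Z=M$, the Frobenius theorem, applied where $\dim\mathfrak g(p)$ is maximal, gives a hypersurface tangent to all the fields. Thus $Z\ne M$. The fields are tangent to the regular part of $Z$, so transitivity gives $\dim Z\le2n-4$. In particular $M\setminus Z$ is connected. By Chow's theorem, any two of its points are joined by a chain of trajectories of the fields. Hence $u=0$ on $M\setminus Z$.

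To remove $Z$, let $\pi\colon M\to\C^{n-2}$ be the projection that omits $z_j$ and $z_k$. Its critical set is the proper analytic subset $\{\rho_j=\rho_k=0\}$. Through each noncritical point of $Z$ there passes a nonconstant trajectory of $X_j$ or $X_k$, which lies in $Z$ and in a fiber of $\pi$. So these points project to a set of dimension at most $2n-5$. By Sard's theorem, the compact set $\pi(Z)$ then has measure zero, and so does its preimage in $M$.

Take smooth functions $0\le\chi_m\le1$ on $\C^{n-2}$ that vanish near $\pi(Z)$ and tend to $1$ off $\pi(Z)$. Since $\bar L_{jk}(\chi_m\circ\pi)=0$, we have $\bar L_{jk}\big((\chi_m\circ\pi)f\big)=(\chi_m\circ\pi)u=0$. As $(\chi_m\circ\pi)f\to f$ in $L^1$, we conclude that $u=0$.
\end{proof}

To count dimensions we use globally subanalytic sets, which we simply call \emph{subanalytic}; see \cite{DM}. They are stable under finite unions, complements and projections. Each is a finite disjoint union of subanalytic analytic manifolds and has the same dimension as its closure, and the usual formula for the dimension of fibers holds. We say that a property holds for \emph{generic} frames if it holds outside a subanalytic subset of $GL_n(\C)$ of measure zero. The closure of such a set also has measure zero.

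\begin{lemma}\label{transitive}
Generic frames are transitive.
\end{lemma}

\begin{proof}
Let $S$ be the set of $p\in M$ where $\rho''$ is degenerate on $T_pM$. It is a proper analytic subset, since it does not contain a point of $M$ farthest from the origin. Partition $S$ into finitely many subanalytic manifolds $S_\alpha$. For $d=1,2$, let $B^d$ be the subanalytic set of pairs $(p,e)\in M\times GL_n(\C)$ such that one of the following holds:
\begin{itemize}
\item $p\in S_\alpha$ for some $\alpha$, and all $X_j(p)$ are tangent to $S_\alpha$;
\item $p\notin S$, and the span $V$ of all $X_j(p)$ and $[X_j,X_k](p)$ has codimension at least $d$ in $T_pM$.
\end{itemize}
We claim that for each $p$ the frames with $(p,e)\in B^d$ form a set of real codimension at least $d+1$.

This claim implies the lemma. It gives $\dim B^d\le\dim GL_n(\C)+\dim M-d-1$, so for generic $e$ the set $\{p:(p,e)\in B^d\}$ has codimension greater than $d$ in $M$. On the other hand, a submanifold of codimension $d$ tangent to all the $X_j$ has an open piece inside $M\setminus S$ or inside one $S_\alpha$, and this piece lies in $\{p:(p,e)\in B^d\}$.

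If $p\in S_\alpha$, then by \eqref{Xj} each $e_j$ is confined to a proper real algebraic subset of $\C^n$. The codimension is thus at least $n\ge3$.

Now let $p\notin S$, and consider first the frames with all $\rho_j(p)\ne0$. On these, the map $e\mapsto(X_1(p),\dots,X_n(p))$ is a submersion, and the $X_j(p)$ are independent. A real covector $\xi$ on $\C^n$ annihilates $X_j(p)$ exactly when $\xi=t_j\,d\rho$ on $\C e_j$ for some $t_j\in\R$. Let $\nabla$ be the flat connection. Then $\nabla_{X_k}X_j\in\C e_j$, and differentiating the identity $d\rho(X_j)=0$ gives $d\rho(\nabla_{X_k}X_j)=-\rho''(X_j,X_k)$. Hence
\begin{equation}\label{bracket}
\xi([X_j,X_k])=(t_j-t_k)\,\rho''(X_j,X_k).
\end{equation}
Join $j$ and $k$ by an edge when $\rho''(X_j,X_k)\ne0$ at $p$. By \eqref{bracket}, the codimension of $V$ is one less than the number of components of this graph. If there are at least two components then, as $n\ge3$, some $X_j(p)$ is $\rho''$-orthogonal to two of the others. This has codimension two. If there are at least three components, three of the vectors are mutually orthogonal, which has codimension three.

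The frames for which two of the $\rho_j(p)$ vanish have codimension four. Those for which exactly one vanishes, say $\rho_1(p)$, have codimension two. It remains to see that for a fixed $e_1\in H_p\setminus\{0\}$ we have $V=T_pM$ unless $(e_2,\dots,e_n)$ lies in a proper real algebraic subset. At $p$ we have $[X_k,X_1]=i(X_k\rho_{\bar1})e_1$, and $d\rho_{\bar1}\colon T_pM\to\C$ is onto because $p\notin S$. So outside a proper algebraic subset, $[X_2,X_1]$ and $[X_3,X_1]$ span $\C e_1$, and $\rho''(X_j,X_k)\ne0$ for $2\le j<k$. A covector that annihilates $V$ then vanishes on $\C e_1$ and has $t_2=\dots=t_n$. It is therefore a multiple of $d\rho$.
\end{proof}

\section{Small Discs}\label{s3}

We now show that, near a suitable point of tangency, separate extension forces a tangential Cauchy--Riemann equation. Let
$$\mathcal R=\{\cos^2(\pi r):\ r\in\mathbb Q\setminus\mathbb Z\}\subset[0,1).$$

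\begin{proposition}\label{local}
Let $f\in L^1(M)$ extend in the directions $e_1,\dots,e_n$. Suppose that at a point $p\in M$ the following hold:
\begin{itemize}
\item[(a)] $e_1,\dots,e_{n-1}$ span $H_p$, and $\rho''$ is positive definite on $H_p$;
\item[(b)] $X_n\rho_j\ne0$ for $j=1,\dots,n-1$;
\item[(c)] $\rho_{11}\rho_{22}\ne0$ and $\rho_{12}^2/(\rho_{11}\rho_{22})\notin\mathcal R$.
\end{itemize}
Then $\bar L_{12}f=0$ near $p$.
\end{proposition}

The hypotheses do not depend on the choice of $\rho$. After a translation and a rotation of the variable $z_n$ we may assume that $p=0$ and that, near $0$,
$$\rho=\phi(z',s)-\Iim z_n,\qquad z'=(z_1,\dots,z_{n-1}),\quad s=\Rre z_n,$$
with $\phi(0)=0$ and $d\phi(0)=0$. We use $(z',s)$ as coordinates on $M$. By (a), the set
$$\Sigma=\{z\in M:\ \rho_1=\dots=\rho_{n-1}=0\}$$
is, near $0$, an analytic curve $s\mapsto\sigma(s)$. Let $T=\sigma'(0)$. Then $T_0M=H_0\oplus\R T$. Since $2X_n(0)=\p/\p s$, we can write
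\begin{equation}\label{Tv}
2X_n(0)=T+v,\qquad v\in H_0,
\end{equation}
and (b) says that $d\rho_j(v)\ne0$ for all $j<n$.

Fix $j<n$, and let $y$ denote the real coordinates on $M$ other than $\Rre z_j$ and $\Iim z_j$. The analytic Morse lemma with parameters gives a change of variable $w=w(z_j,y)\in\C$, preserving the orientation of the $z_j$-plane, such that
\begin{equation}\label{morse}
\phi=\phi_0(y)+|w|^2.
\end{equation}
In the coordinates $x=(w,y)$ we define the rotations
$$R_\theta(w,y)=R^j_\theta(w,y)=(e^{i\theta}w,y).$$
Their fixed set is $\{w=0\}=\{\rho_j=0\}$, which contains $\Sigma$. Every other orbit near $0$ lies in a line $\Lambda$ parallel to $e_j$ and bounds a small disc, which is a component of $\Lambda\cap D$.

The next lemma is the key step. Its last paragraph adapts the subharmonicity argument that is used to prove Kashiwara's watermelon theorem; compare \cite[Section 9.6]{Ho}.

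\begin{lemma}\label{rotation}
The cone $\WF_0(f)$ is invariant under the rotations $R^j_\theta$.
\end{lemma}

\begin{proof}
Let $B$ be a small ball about $0$ in the coordinates $(w,y)$. For $x\in B$, the function $\theta\mapsto z_j(R_\theta x)$ extends holomorphically to $\theta=\alpha+i\beta$ with $|\beta|\le1$. Put
$$m(\theta)=|w(z_j(R_\theta x),y)|^2.$$
For $\beta=0$ we have $m=|w|^2$, and $\p_\beta z_j=i\p_\alpha z_j$ is an inner normal to the orbit, of length comparable to $|w|$. Thus $\p_\beta m\le-c_1|w|^2$ for $\beta=0$, while $|\p_\beta^2m|\le C|w|^2$ for $|\beta|\le1$. So there is $c>0$, independent of $x$, such that $m\le(1-c_1\beta/2)|w|^2$ for $0\le\beta\le3c$. This means that $z_j(R_\theta x)$ lies in the small disc for $0<\beta\le3c$, and at distance comparable to $|w|$ from its boundary for $\beta=3c$.

Consequently, for almost every $x$, the function $\theta\mapsto f(R_\theta x)$ is the $L^1$ boundary value of a periodic holomorphic function on $0<\beta\le3c$. By the Cauchy formula, this function is bounded on $\beta=3c$ by $C\int_0^{2\pi}|f(R_\alpha x)|\,d\alpha$. Its Fourier coefficients $f_k(x)$ therefore satisfy
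\begin{equation}\label{fourier}
\|f_k\|_{L^1(B)}\le Ce^{-3c|k|},\qquad k<0.
\end{equation}

For real $\theta$ we have
$$\FB f(R_\theta\omega)=\int_Be^{-\lambda(\omega-x)^2/2}f(R_\theta x)\,dx .$$
The left side is an entire periodic function of $\theta$, bounded on the real axis by $Ce^{\lambda|\Iim\omega|^2/2}$. By \eqref{fourier}, the part of its Fourier series with $k<0$ obeys a bound of the same form for $\beta\le2c$. The part with $k\ge0$ then obeys such a bound on the real axis, and hence in the upper half-plane. So
\begin{equation}\label{strip}
|\FB f(R_\theta\omega)|\le Ce^{\lambda|\Iim\omega|^2/2},\qquad 0\le\beta\le2c,
\end{equation}
with $C$ independent of $\lambda$ and $\omega$.

Let $^*$ denote upper semicontinuous regularization, and consider the decreasing limit
$$\Psi=\lim_{\lambda_0\to\infty}\Big(\sup_{\lambda\ge\lambda_0}\lambda^{-1}\log|\FB f|\Big)^*.$$
It is plurisubharmonic (possibly $-\infty$), and $\Psi(\omega)\le|\Iim\omega|^2/2$. By \eqref{strip}, also $\Psi(R_\theta\omega)\le|\Iim\omega|^2/2$ for $0\le\beta\le2c$. By (W1), a covector $\xi\ne0$ lies outside $\WF_0(f)$ if and only if $\Psi(-i\xi)<|\xi|^2/2$.

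Take such a $\xi$, and consider the periodic subharmonic function
$$g(\theta)=\Psi(-iR_\theta\xi)-|\xi|^2/2.$$
We have $g\le0$ on the strip $0\le\beta\le2c$, and $g<0$ near $\theta=0$. By the maximum principle $g<0$ in the open strip. By periodicity its maximum on $\beta=c$ is negative, so $g\le-\delta\beta$ on $0\le\beta\le c$ for some $\delta>0$. Moreover $|\Rre R_\theta\xi|\le|\xi|\cosh\beta$, so $g\le C\beta^2$ for $-1\le\beta\le0$. The mean of $g$ over a circle of small radius $r$ about a real point $\alpha$ is thus at most $-\delta r/\pi+Cr^2<0$. Hence $g(\alpha)<0$, that is, $R_\alpha\xi\notin\WF_0(f)$.
\end{proof}

\begin{lemma}\label{cone}
We have $\xi(T)>0$ for every $\xi\in\WF_0(f)$.
\end{lemma}

\begin{proof}
Let $G$ be the closure of the group of linear maps of $T_0M$ generated by the differentials of all the $R^j_\theta$, $j<n$. The rotations preserve $s$ and $\phi$ and fix $\Sigma$. Hence $G$ fixes $T$, and it preserves $H_0$ and the positive definite form $\rho''$ on $H_0$. In particular $G$ is compact. A vector fixed by $G$ is annihilated by all $d\rho_j$, $j<n$, so it is a multiple of $T$. The Haar average of $gv$ over $g\in G$ is therefore $0$.

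Let $\xi\in\WF_0(f)$. Lemma \ref{half} for the direction $e_n$, Lemma \ref{rotation} and \eqref{Tv} give
$$\xi(T)+\xi(gv)\ge0,\qquad g\in G.$$
Averaging, we get $\xi(T)\ge0$, and if $\xi(T)=0$ then $\xi(gv)=0$ for all $g$. Since $d\rho_j(v)\ne0$, the vectors $dR^j_\theta v-v$, $\theta\in\R$, span $\C e_j$ over $\R$. So $\xi(T)=0$ would imply that $\xi$ vanishes on $H_0$ as well, which is impossible since $\xi\ne0$.
\end{proof}

We realize the complexification of $M$ as $\{(z,\zeta):\rho(z,\zeta)=0\}$, where $\zeta$ replaces $\bar z$. By Lemma \ref{cone} and (W3), $f$ is the boundary value of a function $F$ holomorphic in a wedge about the direction $T$. For all small $\eps>0$ this wedge contains the point
$$q=\sigma(i\eps)=i\eps T+O(\eps^2).$$
The point $q$ is fixed by all the rotations, and we can expand $F$ in a power series there.

\begin{lemma}\label{formal}
Let $j<n$ and let $\eps$ be small. The Taylor series of $F$ at $q$ can be written as a formal power series in the functions $z_k-z_k(q)$, $1\le k\le n$, and $\zeta_k-\zeta_k(q)$, $k\ne j$.
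\end{lemma}

\begin{proof}
We use the complexified coordinates $(w,\tilde w,y)$, where $\tilde w$ replaces $\bar w$. Then $R_\theta(w,\tilde w,y)=(e^{i\theta}w,e^{-i\theta}\tilde w,y)$, and $w=\tilde w=0$ at $q$. Put $r=w\tilde w$ and $u=z_j-z_j(0,0,y)$. The linear part of $u$ in $(w,\tilde w)$ is
$$\ell=a(y)w+b(y)\tilde w.$$
Our choice of orientation gives $|a(0)|>|b(0)|$, so $a\ne0$ near $0$.

Write $\oint$ for integration over an orbit $\theta\mapsto R_\theta x$, $0\le\theta\le2\pi$. The wedge \eqref{wedge} in these coordinates is invariant under real rotations. For $k\ge0$, the function $\oint Fu^k\,du$ is holomorphic and of polynomial growth in the wedge. Its boundary value is $\oint fu^k\,du$, which vanishes almost everywhere by Cauchy's theorem. Hence
\begin{equation}\label{moments}
\oint Fu^k\,du=0,\qquad k\ge0.
\end{equation}

Let $\mathcal O$ be the ring of germs of holomorphic functions of $y$ at $y(q)$. Since $y$ and $r$ are constant on orbits, every element of $\mathcal O[u,r]$ satisfies \eqref{moments}. Let $P$ be the lowest homogeneous part, in $(w,\tilde w)$, of any germ at $q$ that satisfies \eqref{moments}. Then $\oint P\ell^k\,d\ell=0$ for all $k\ge0$. We claim that $P\in\mathcal O[\ell,r]$.

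The power sums $P_k=(aw)^k+(b\tilde w)^k$ belong to $\mathcal O[\ell,r]$. As $a$ is a unit, we can subtract from $P$ a homogeneous combination of the $r^mP_k$ so as to remove all monomials $w^\mu\tilde w^\nu$ with $\mu\ge\nu$. The remainder $P'$ satisfies $\oint P'\,dP_k=0$ for $k\ge1$. If $P'$ contains a term $c(y)w^\mu\tilde w^{\mu+k}$, this integral equals $2\pi ik\,a^kc\,r^{\mu+k}$. So $P'=0$, which proves the claim.

Subtracting the same polynomial with $u$ in place of $\ell$ preserves \eqref{moments} and raises the order of vanishing in $(w,\tilde w)$. By induction, $F$ is a formal series in $u$ and $r$ with coefficients in $\mathcal O$. Finally, $s=(z_n+\zeta_n)/2$, and by \eqref{morse} $r=(z_n-\zeta_n)/2i-\phi_0(y)$. Thus $y$, $u$ and $r$ are holomorphic functions of $z$ and of the $\zeta_k$ with $k\ne j$, and $u(q)=r(q)=0$.
\end{proof}

\begin{lemma}\label{algebra}
Let $\psi(t,\zeta_1,\zeta_2)$ be a formal power series, with $t=(t_1,\dots,t_N)$, such that
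$$\psi(0,\zeta_1,\zeta_2)=a\zeta_1^2+2b\zeta_1\zeta_2+c\zeta_2^2+\text{higher order terms},$$
where $ac\ne0$ and $b^2/(ac)\notin\mathcal R$. If $g$ and $h$ are formal power series with $g(t,\zeta_1,\psi)=h(t,\zeta_2,\psi)$, then $g$ does not depend on its argument $\zeta_1$.
\end{lemma}

\begin{proof}
Write the quadratic form as $a(\zeta_1-\tau_1\zeta_2)(\zeta_1-\tau_2\zeta_2)$, where $\tau_1\tau_2\ne0$. It divides no nonzero binomial $A\zeta_1^m+B\zeta_2^m$. Otherwise $\tau_1\ne\tau_2$ and $\tau_1^m=\tau_2^m$, and then $b^2/(ac)=(\tau_1+\tau_2)^2/(4\tau_1\tau_2)$ would belong to $\mathcal R$.

Subtracting $g(t,0,\cdot)$ from $g$ and $h$, we may assume $g(t,0,\cdot)=0$. Write
$$g=\sum_{\alpha,k}g_{\alpha k}(\zeta_1)\,t^\alpha\psi^k,\qquad h=\sum_{\alpha,k}h_{\alpha k}(\zeta_2)\,t^\alpha\psi^k,$$
and suppose that some pair $(g_{\alpha k},h_{\alpha k})$ is nonzero. Choose such an $\alpha$ with $|\alpha|$ minimal, and then the least such $k$ for this $\alpha$. Let $\psi_0=\psi|_{t=0}$. Comparing coefficients of $t^\alpha$ and dividing by $\psi_0^k$, we find that $\psi_0$ divides $g_{\alpha k}(\zeta_1)-h_{\alpha k}(\zeta_2)$. This series is nonzero, because $g_{\alpha k}(0)=0$. Its lowest homogeneous part is then a nonzero binomial divisible by the quadratic form, a contradiction.
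\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The function $\rho_{\bar1\bar2}^2/(\rho_{\bar1\bar1}\rho_{\bar2\bar2})$, evaluated at $\sigma(s)$, is holomorphic in $s$ near $0$. By (c), its value at $0$ lies outside the countable set $\mathcal R$. Whether or not this function is constant, we can choose a small $\eps>0$ such that its value at $q=\sigma(i\eps)$ lies outside $\mathcal R$.

Translate $q$ to the origin of $\C^{2n}$. On the complexification of $M$ take the coordinates $\zeta_1$, $\zeta_2$ and $t=(z,\zeta_3,\dots,\zeta_{n-1})$, so that $\zeta_n=\psi(t,\zeta_1,\zeta_2)$. Since $\rho_{\bar1}=\rho_{\bar2}=0$ at $q$, the series $\psi(0,\zeta_1,\zeta_2)$ begins with a nonzero multiple of $\sum_{j,k\le2}\rho_{\bar j\bar k}(q)\zeta_j\zeta_k$. Lemma \ref{formal}, with $j=2$ and with $j=1$, gives formal identities
$$F=g(t,\zeta_1,\psi)=h(t,\zeta_2,\psi).$$
By Lemma \ref{algebra}, $F$ is a formal series in $z,\zeta_3,\dots,\zeta_n$. All these functions are annihilated by the complexification of $\bar L_{12}$. So $\bar L_{12}F$ vanishes to infinite order at $q$, and hence on the whole wedge. Its boundary value is $\bar L_{12}f$.
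\end{proof}

\section{Proof of Theorem \ref{main}}

We need two classical results. The first is the Hartogs--Bochner theorem for integrable data: if $\p D$ is smooth and connected, a CR function in $L^p(\p D)$, $p\ge1$, is the boundary value of a function in $H^p(D)$, which is continuous on $\overline D$ when the data are continuous \cite[Chapter 2]{K}.

The second concerns the symmetric form
$$Q_p(a,b)=\sum_{j,k}\rho_{jk}(p)\,a_jb_k,\qquad a,b\in H_p.$$
If $Q$ vanishes identically on a strongly pseudoconvex piece of $M$, then this piece lies locally in a Hermitian quadric. That is, it lies in the zero set of a nonzero real polynomial $h=\sum_{j,k=0}^nh_{jk}z_j\bar z_k$, where $z_0=1$. This is a theorem of Detraz and Tr\'epreau \cite{DT}; see also \cite{Bo}.

\begin{proof}
It is clear that (iii) implies (ii), and \eqref{ballexample} shows that (ii) implies (i). Assume that $D$ is not an affine ball.

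We first check that $Q$ does not vanish identically. If it did, the theorem just quoted, applied near a point of $M$ farthest from the origin, would give a polynomial $h$ as above. By analyticity $h$ vanishes on all of $M$. After a change of sign, $h|_{\overline D}$ has a negative minimum at a point of $D$, which we take as the origin. Then $h=A(z)-c$, where $A$ is a nonnegative Hermitian form and $c>0$. The convex set $\{h<0\}$ meets $D$ and not $M$, so it lies in $D$. Hence $A$ is positive definite and $D=\{h<0\}$ is an affine ball, contrary to our assumption. Thus $\{p:Q_p=0\}$ is a proper analytic subset of $M$, and has measure zero.

Consider the Gauss map $M\to S^{2n-1}$. Almost every $\nu\in S^{2n-1}$ is a regular value and is not the image of a point with $Q_p=0$. For such a $\nu$, let $p$ be a point where $\Rre\langle z,\nu\rangle$ attains its maximum on $\overline D$. On $T_pM$ the form $\rho''$ is nonnegative and nondegenerate. So almost every complex hyperplane $H\subset\C^n$ through the origin equals $H_p$ for some $p$ at which $\rho''$ is positive definite on $T_pM$ and $Q_p\ne0$.

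Fix such $H$ and $p$, and consider the frames whose first $n-1$ vectors span $H$. They all satisfy condition (a) of Proposition \ref{local}. The rational function
$$\kappa(e_1,e_2)=\frac{Q_p(e_1,e_2)^2}{Q_p(e_1,e_1)\,Q_p(e_2,e_2)}$$
is defined almost everywhere on $H\times H$ and equals $1$ on the diagonal. Either it is identically $1$, or it is nonconstant and hence nonreal almost everywhere. In both cases $\kappa\notin[0,1)$ almost everywhere, which gives (c). Next, for $j<n$ the form $d\rho_j$ does not vanish on $T_pM$, because $\rho''$ is definite on $\C e_j$. By \eqref{Xj}, condition (b) then holds for almost every $e_n$.

The frames for which some point of $M$ satisfies (a), (b) and $\kappa\notin[0,1)$ form a subanalytic set. By Fubini's theorem it has full measure, so these conditions hold for generic frames. Taking Lemma \ref{transitive} into account, we obtain a closed set of measure zero outside of which each frame is transitive, and each reordering of the frame satisfies the hypotheses of Proposition \ref{local} at some point.

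Let $f\in L^1(M)$ extend in the directions of such a frame, and let $j\ne k$. Reorder the frame so that $e_j$ and $e_k$ come first. By Proposition \ref{local}, $\bar L_{jk}f$ vanishes on a nonempty open set, and by Proposition \ref{uc} it vanishes on $M$. Thus $f$ is a CR function, and the Hartogs--Bochner theorem gives (iii).
\end{proof}

\begin{remark}
The theorem also applies to pencils of lines with finite vertices. Let $D$ be as in (i), and let $\Pi$ be a complex hyperplane disjoint from $\overline D$. A projective transformation sending $\Pi$ to infinity preserves complex lines and Hermitian quadrics, so it takes $D$ to a bounded domain that is not an affine ball. Hence, for almost every choice of $n$ points of $\Pi$, the lines through these points test holomorphic extension to $D$.
\end{remark}

\section{Proof of Theorem \ref{two}}\label{s5}

\begin{proof}
We deform the function \eqref{ballexample}. Fix a frame in $K$, with coordinates $z_1,z_2$. All estimates below are uniform on $K$. The square of the Euclidean norm is $\ell_1\bar z_1+\ell_2\bar z_2$, where $\ell_1,\ell_2$ are independent linear forms. By its invariance, $\varphi$ is a polynomial in the four products $\ell_j\bar z_k$:
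$$\varphi=P(\ell_1\bar z_1,\ \ell_2\bar z_1,\ \ell_1\bar z_2,\ \ell_2\bar z_2).$$
Choose $R>1$ that bounds these products on the ball of radius $2$. In terms of
$$x=\ell_1\bar z_1,\qquad y=\ell_2\bar z_2,\qquad t=\ell_2/\ell_1\in\C\cup\{\infty\},$$
the equation of $\p D_\eps$ is
\begin{equation}\label{circ}
x+y+\eps P(x,\,tx,\,y/t,\,y)=1.
\end{equation}

Let $\mathcal A$ be the Banach algebra of Laurent series $b=\sum b_kt^k$ with the norm $\sum2^{|k|}|b_k|$. Write $b=b_++b_-$, where $b_+$ contains the terms with $k\ge0$. For $|c|\le6R$ we look for solutions of \eqref{circ} of the form
\begin{equation}\label{curves}
x=c+b_+(t,c),\qquad y=1-c+b_-(t,c).
\end{equation}
The equation for $b$ reads
$$b=-\eps P\big(c+b_+,\ t(c+b_+),\ (1-c+b_-)/t,\ 1-c+b_-\big).$$
For small $\eps$ the right side is a contraction of the unit ball of $\mathcal A$. So there is a solution $b$, holomorphic in $c$, of norm $O(\eps)$.

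By Rouch\'e's theorem, the first equation in \eqref{curves} has a unique solution $c=G_1(t,x)$ for $|t|<2$ and $|x|<3R$. The second has a unique solution $c=G_2(t,y)$ for $1/2<|t|\le\infty$ and $|y|<3R$. Both functions are holomorphic, and
$$G_1=x+O(\eps),\qquad G_2=1-y+O(\eps).$$
For $1/2<|t|<2$ and $|x|<3R$, equation \eqref{circ} has exactly one solution $y$ with $|y|<5R$. It must be the one given by \eqref{curves} with $c=G_1(t,x)$. Therefore
\begin{equation}\label{glue}
G_1(t,x)=G_2(t,y)\quad\text{if \eqref{circ} holds, } \tfrac12<|t|<2,\ |x|<3R,\ |y|<3R.
\end{equation}
We can thus define a real analytic function $f$ on $\p D_\eps$ by $f=G_1(t,x)$ where $|t|<2$, and $f=G_2(t,y)$ where $|t|>1/2$.

We now extend $f$ in the variable $z_2$. For $z\in\overline{D_\eps}\setminus\{0\}$ with $|t|>1/2$, let $Y$ be the unique solution with $|Y|<3R$ of
$$\ell_1\bar z_1+Y+\eps P(\ell_1\bar z_1,\ \ell_2\bar z_1,\ Y/t,\ Y)=1.$$
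It is a holomorphic function of $1/t$, $\ell_1\bar z_1$ and $\ell_2\bar z_1$. Set $g=G_1(t,\ell_1\bar z_1)$ where $|t|<2$, and $g=G_2(t,Y)$ where $|t|>1/2$. The two definitions agree by \eqref{glue}. Neither involves $\bar z_2$, so $g$ is holomorphic in $z_2$. Since $g$ is bounded, the origin is a removable singularity on the line $z_1=0$. On $\p D_\eps$ we have $Y=y$, and so $g=f$. Solving \eqref{circ} for $x$ on $|t|<2$ gives in the same way an extension of $f$ that is holomorphic in $z_1$.

Finally, $f$ is invariant under $z\mapsto e^{i\theta}z$. It is nonconstant, since it is close to $1$ on the $z_1$-axis and close to $0$ on the $z_2$-axis. A holomorphic extension to $D_\eps$ would be invariant too, and hence constant. So there is none.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} needs a point where two directions of the frame are tangent to the boundary, and in $\C^2$ there is no such point. We do not know whether almost every frame is a testing frame for each real analytic, strongly convex domain in $\C^2$ that is not circular about any point. Nor do we know whether Theorem \ref{main} holds for boundaries that are only smooth.
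\end{remark}

\end{document}
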